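\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\coNL}{\mathsf{coNL}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\OptL}{\mathsf{OptL}}
\newcommand{\LOpt}{\mathsf{L}^{\OptL}}
\newcommand{\NLOpt}{\NL^{\OptL}}
\newcommand{\NLOptk}{\NL^{\OptL[k\log n]}}
\newcommand{\Idl}{\mathtt{Idl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sw}{\preccurlyeq}
\newcommand{\dcl}[1]{#1\mathord{\downarrow}}

\title{Directedness of Regular Languages\\ Is Complete for Logspace Optimization}
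\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language is \emph{directed} if any two of its words are scattered subwords of
a common word of the language. Ganardi, Sa\u{g}lam, and Zetzsche proved that
directedness of NFAs is in $\AC^1$, and $\NL$-complete over fixed alphabets.
They left the exact complexity over variable alphabets open.

We show that the problem is complete, under logspace many-one reductions, for
$\LOpt$, the decision version of the logspace optimization class of \`Alvarez
and Jenner. The classification extends to every alphabet size: $k(n)$ letters
correspond exactly to optimizing numbers with $O(k(n)\log n)$ bits. We also give
a non-deterministic algorithm using space $O(\log n\cdot\log(h+2))$, where $h$ is
the nesting depth of the loop alphabets of the NFA. This yields $\NL$ for bounded
$h$ over arbitrary alphabets. Finally, downward closure equivalence of directed
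NFAs is $\LOpt$-complete as well.
\end{abstract}

\section{Introduction}
This paper determines the complexity of testing a regular language for
directedness. We write $u\sw v$ if $u$ is a \emph{subword} of $v$, that is, if
$u$ arises from $v$ by deleting letters. A language $L$ is \emph{directed} if
any $u,v\in L$ admit a word $w\in L$ with $u\sw w$ and $v\sw w$.

\paragraph{Downward closures and ideals}
The set $\dcl{L}$ of all subwords of words in $L$ is the \emph{downward closure}
of $L$. It is a finite union of \emph{ideals}, which are products of factors
$\{a,\varepsilon\}$ and $\Delta^*$~\cite{Jullien,ACBJ}, and a non-empty $L$ is
directed precisely when one ideal suffices. Directedness also makes downward
closures easier to compare. For NFAs, testing $\dcl{L_1}=\dcl{L_2}$ is
$\mathsf{coNP}$-complete in general~\cite{BLS}, but takes polynomial time if both
languages are directed~\cite{GSZ}.

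\paragraph{Known bounds}
Atminas and Lozin~\cite{AL} gave a polynomial-time directedness test for
languages specified by forbidden subwords. The closest work to ours is that of
Ganardi, Sa\u{g}lam, and Zetzsche~\cite{GSZ}. They showed that directedness is
$\mathsf{PSPACE}$-complete for context-free grammars, in $\AC^1$ for NFAs, and
$\NL$-complete for NFAs over a fixed alphabet with at least two letters. Their
conclusion points to two gaps. One is the complexity of the subword problem for
compressed words, which Lohrey~\cite{Lohrey} has since proved
$\mathsf{PSPACE}$-complete. The other is the gap between $\NL$ and $\AC^1$ for
NFAs whose alphabet is part of the input. To our knowledge, neither of these two
bounds has been improved.

\paragraph{Logspace optimization}
The class $\OptL$ of \`Alvarez and Jenner~\cite{AJ93} is the logspace analogue
of Krentel's $\mathsf{OptP}$~\cite{Krentel}. It consists of the functions that
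return the largest output of a non-deterministic logspace transducer. The typical
such task is to find the lexicographically greatest word of a given length
accepted by an NFA. All functions in $\OptL$ are computable in
$\AC^1$~\cite{AJ95}. We are not aware of a proof that they are computable in
$\NL$, unless their values have only $O(\log n)$ bits.

\paragraph{Contribution}
We show that directedness of NFAs is complete for $\LOpt$, the class of problems
solvable in logspace with an $\OptL$ oracle. This settles the question
from~\cite{GSZ} by matching upper and lower bounds. We then refine the result
into a completeness theorem for every growth rate of the alphabet, of which the
$\NL$-completeness over fixed alphabets is the bottom case. We also identify the
feature of an NFA that causes the difficulty: long inclusion chains among the
alphabets of its strongly connected components.

We do not decide whether directedness is in $\NL$. We prove that this holds if
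and only if every $\OptL$ function is computable in $\NL$.

\paragraph{Key ingredients}
The algorithm of~\cite{GSZ} represents ideals by paths in an acyclic graph,
assigns exponentially large weights to the edges, and selects a path of maximal
total weight as the only candidate for $\dcl{L}$. We keep the plan of computing
one candidate and verifying it. However, the maximal weight is not evidently an
$\OptL$ function. A transducer has to print the leading digits first, whereas the
heavy edges may occur anywhere on the path.

We therefore add the weights as \emph{ordinals}. Measuring downward closed sets
by ordinals is classical (see, e.g.,~\cite{dJP}). What matters here is that in an
ordinal sum, a large term erases all smaller terms before it. The surviving terms
thus appear on the path in order of significance, and a transducer can print the
sum in one pass. The erasure loses information, so a path of maximal weight need
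not be the right candidate. We compensate by giving each vertex two weights, one
summed from the left and one from the right. If $L$ is directed, then the
\emph{Pareto-maximal} pairs of weights correspond exactly to the factors of the
ideal $\dcl{L}$, in the right order.

For the lower bound, we start from an exponentially long chain of ideals, used
in~\cite{GSZ} to show that small weights do not suffice. A version of this chain
turns the order on numbers into inclusion of ideals. We combine it with a normal
form for oracle computations in which one run dominates all others in every
single oracle answer.

\section{Main results}
Throughout, $n$ is the length of the input, and completeness refers to logspace
many-one reductions. The complexity classes are defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Deciding whether the language of a given NFA is directed is $\LOpt$-complete.
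\end{theorem}
We have $\NL\subseteq\LOpt\subseteq\AC^1$. Theorem~\ref{thm:main} also holds for
deterministic automata, because directedness for NFAs reduces in logspace to
directedness for DFAs~\cite[Appendix~F]{GSZ}.

Next, we let the alphabet grow at a prescribed rate. An \emph{alphabet bound} is
a non-decreasing, polynomially bounded function $k\colon\N\to\N$ with $k(n)\ge3$
that is computable in logspace from $1^n$.
\begin{theorem}\label{thm:alphabet}
For every alphabet bound $k$, directedness of NFAs of size $n$ with at most
$k(n)$ letters is complete for $\NLOptk$.
\end{theorem}
For constant $k$, this class is $\NL$, and we recover~\cite[Theorem~2.2]{GSZ}.
Extending that result to any growing alphabet is equivalent to a collapse of
function classes:
\begin{corollary}\label{cor:nl}
Directedness of NFAs is in $\NL$ if and only if every $\OptL$ function is
computable in $\NL$. For an alphabet bound $k$, directedness of NFAs with at most
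$k(n)$ letters is in $\NL$ if and only if every $\OptL$ function with values of
$O(k(n)\log n)$ bits is computable in $\NL$.
\end{corollary}

Our upper bounds depend on a parameter that can be much smaller than the
alphabet. For a strongly connected component (SCC) $C$ of an NFA, let $\Delta_C$
be the set of letters on transitions inside $C$. The \emph{loop height} of the
NFA is the largest $h$ for which there are SCCs with
$\emptyset\ne\Delta_{C_1}\subsetneq\cdots\subsetneq\Delta_{C_h}$. It is at most
the number of letters.
\begin{theorem}\label{thm:height}
Directedness of NFAs of size $n$ and loop height $h$ can be decided in
non-deterministic space $O(\log n\cdot\log(h+2))$. In particular, for every fixed
$h$ it is in $\NL$, regardless of the alphabet.
\end{theorem}
For example, with $\log n$ letters the methods of~\cite{GSZ} need space
$O(\log^2 n)$, whereas Theorem~\ref{thm:height} gives $O(\log n\log\log n)$.

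Finally, \emph{downward closure equivalence} (DCE) asks whether two given
languages have the same downward closure. For directed NFAs, it was known to be
$\NL$-hard and in $\AC^1$~\cite[Theorem~2.4 and Section~6]{GSZ}.
\begin{theorem}\label{thm:dce}
DCE for NFAs that are promised to accept directed languages is $\LOpt$-complete.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Ideals}
We follow the terminology of~\cite{GSZ}. An \emph{atom} over $\Sigma$ is either a
\emph{single atom} $a^?$ with $a\in\Sigma$, denoting $\{a,\varepsilon\}$, or an
\emph{alphabet atom} $\Delta^*$ with $\emptyset\ne\Delta\subseteq\Sigma$. We write
$\alpha\subseteq\beta$ for inclusion of the denoted languages. A
\emph{representation} is a possibly empty sequence $r=\alpha_1\cdots\alpha_m$ of
atoms, and the product of their languages is the \emph{ideal} $\Idl(r)$. Ideals
are downward closed and directed, and $L$ is directed if and only if $\dcl{L}$ is.

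We often use the following standard fact: if a directed set $D$ is a union of
downward closed sets $D_1,\ldots,D_t$ with $t\ge1$, then $D=D_i$ for some $i$.
Otherwise, choose $w_i\in D\setminus D_i$ for each $i$. A common superword of
these words in $D$ would lie in no $D_i$.

\paragraph{Reduced representations and embeddings}
An atom $\alpha$ \emph{absorbs} $\beta$ if $\alpha$ is an alphabet atom and
$\beta\subseteq\alpha$. A representation is \emph{reduced} if no atom in it
absorbs one of its neighbours. Deleting an atom that is absorbed by a neighbour
preserves the ideal. Hence every representation has a reduced subsequence with
the same ideal.

An \emph{embedding} of $\alpha_1\cdots\alpha_m$ into $\beta_1\cdots\beta_{m'}$ is
a non-decreasing map $\varphi\colon[1,m]\to[1,m']$ such that
$\alpha_i\subseteq\beta_{\varphi(i)}$ for all $i$, and
$|\varphi^{-1}(j)|\le1$ whenever $\beta_j$ is a single atom. The next lemma
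is~\cite[Lemma~4.5]{GSZ}. Appendix~\ref{app:embedding} recalls a proof.
\begin{lemma}\label{lem:embedding}
If $\Idl(r)\subseteq\Idl(s)$, then $r$ embeds into $s$.
\end{lemma}

\paragraph{Automata}
NFAs may have $\varepsilon$-transitions. Given an NFA $\A$ and a representation
$r=\alpha_1\cdots\alpha_m$, the inclusion $L(\A)\subseteq\Idl(r)$ is decidable in
$\NL$~\cite{Zetzsche}. Indeed, $\Idl(r)$ is accepted by a partial DFA with states
$1,\ldots,m+1$, all of them final. On reading $a$ in state $i$, it finds the first
$j\ge i$ with $a\in\Idl(\alpha_j)$, and moves to $j$ if $\alpha_j$ is an alphabet
atom and to $j+1$ otherwise. One guesses a word of $L(\A)$ on which this DFA gets
stuck, and applies $\NL=\coNL$~\cite{Immerman,Szelepcsenyi}.

\paragraph{Complexity classes}
An \emph{$\NL$-transducer} is a non-deterministic Turing machine with logarithmic
work space, polynomial running time, and a one-way write-only output tape. We
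require an accepting run on every input, and only accepting runs count as
producing output. A function is \emph{computable in $\NL$} if it is computed by
an $\NL$-transducer whose outputs on each input all agree. Since $\NL=\coNL$,
such functions can be used as subroutines in $\NL$ machines and
$\NL$-transducers, with their bits recomputed on demand.

A function $f$ is in $\OptL$ if for some $\NL$-transducer, $f(z)$ is the largest
output on input $z$, where outputs are read as binary numbers. If $f(z)<2^\ell$
for a polynomially bounded, logspace-computable $\ell$, we may assume that all
outputs have exactly $\ell$ bits: the transducer guesses the number of
significant bits, pads with leading zeros, and checks its guess.

The class $\LOpt$ contains the problems decidable in deterministic logspace with
an oracle for the bits of an $\OptL$ function. For non-deterministic machines, we
follow Ruzzo, Simon, and Tompa~\cite{RST} in allowing only polynomially many
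possible queries per input, and we simply list their answers. Formally, a problem
$X$ is in $\NLOpt$ if there are $f\in\OptL$, a polynomial $p\ge1$, and $Y\in\NL$
such that for all inputs $z$, with $n=|z|$,
\begin{equation}\label{eq:table}
 z\in X\iff\bigl(z,\,f(z,1),\ldots,f(z,p(n))\bigr)\in Y.
\end{equation}
We call $f(z,1),\ldots,f(z,p(n))$ the \emph{table} of $z$. If the table entries
have $O(k(n)\log n)$ bits, then $X$ is in $\NLOptk$. Without a length
restriction, the choice of definition is immaterial:
\begin{proposition}\label{prop:robust}
For a problem $X$, the following are equivalent: (i)~$X\in\LOpt$;
(ii)~$X\in\NLOpt$; (iii)~there is $g\in\OptL$ such that $z\in X$ if and only if
$g(z)$ is odd.
\end{proposition}
We prove this in Section~\ref{sec:normal}. By~(iii) and~\cite{AJ95}, we have
$\LOpt\subseteq\AC^1$.

\section{Solution on Arbitrary Alphabets}\label{sec:upper}
This section establishes all upper bounds for directedness. They rest on the
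following strengthening of~\cite[Lemma~4.1]{GSZ}.
\begin{lemma}\label{lem:candidate}
There is a function $f\in\OptL$ with the following property. Let $\A$ be an NFA
of size $n$ and loop height $h$ with $L(\A)\ne\emptyset$. Then the numbers
$f(\A,1),\ldots,f(\A,2n)$ have $O((h+1)\log n)$ bits. From $\A$ and these
numbers, one can compute in $\NL$ a representation $r_\A$ such that
$\Idl(r_\A)\subseteq\dcl{L(\A)}$, with equality if $L(\A)$ is directed.
\end{lemma}
We first build a graph whose paths spell reduced representations. We then attach
two ordinals to each vertex, show that they reveal the ideal of a directed
language, and compute them in $\OptL$. Fix $\A$ as in the lemma. Using $\NL$
subroutines, we may assume that every state lies on an accepting run. Deleting
the other states does not increase the loop height.

\subsection{Computing the atom graph}
The \emph{atom graph} $G$ replaces the automaton for reduced ideals
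in~\cite[Lemma~4.6]{GSZ}. It has two kinds of vertices $x$, each labelled by an
atom $\alpha_x$:
\begin{itemize}
\item every SCC $C$ with $\Delta_C\ne\emptyset$, labelled by $\Delta_C^*$;
\item every transition $(p,a,q)$ with $a\in\Sigma$ between different SCCs,
labelled by $a^?$.
\end{itemize}
The \emph{entry} and \emph{exit} of $(p,a,q)$ are $p$ and $q$, respectively. For
an SCC, both are some fixed state in it. Write $x<y$ if $x\ne y$ and the entry of
$y$ is reachable from the exit of $x$. This is a strict partial order. We draw an
edge $x\to y$ if $x<y$ and neither of $\alpha_x,\alpha_y$ absorbs the other.

A \emph{path} of $G$ may start and end anywhere, and may be empty. Its sequence
of labels is a reduced representation. We identify a path with this
representation when applying $\Idl$ or the weights defined below. The graph has
at most $n$ vertices and is computable in $\NL$.
\begin{lemma}\label{lem:graph}
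The set $\dcl{L(\A)}$ is the union of the ideals $\Idl(\pi)$, where $\pi$ ranges
over the paths of $G$.
\end{lemma}
\begin{proof}
For a path $\pi$, some accepting run visits its vertices in order. Inside an SCC
$C$, this run can be prolonged so as to read a superword of any given word in
$\Delta_C^*$. Thus $\Idl(\pi)\subseteq\dcl{L(\A)}$.

Conversely, the vertices visited by an accepting run on a word $w$ form a chain
$x_1<\cdots<x_m$ with $w\in\Idl(\alpha_{x_1}\cdots\alpha_{x_m})$. Pass to a
reduced subsequence with the same ideal. Since $<$ is transitive, the remaining
vertices form a path. Its ideal contains $w$ and all subwords of $w$.
\end{proof}

\subsection{Ordinal weights for ideals}
A \emph{rank function} on a set of atoms is a map $\rk$ into $\N$ such that
$\alpha\subsetneq\beta$ implies $\rk(\alpha)<\rk(\beta)$. On the labels of $G$, we
use the following one. Single atoms have rank $0$. The rank of $\Delta_C^*$ is the
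maximal length of a strictly increasing chain of non-empty SCC alphabets that
ends in $\Delta_C$. These ranks lie in $[0,h]$ and are computable in $\NL$.

We only need ordinals of the form $\omega^hc_h+\cdots+\omega^1c_1+c_0$ with
$c_j\in\N$. They are ordered like the vectors $(c_h,\ldots,c_0)$ in lexicographic
order. Adding $\omega^j$ on the right increments $c_j$ and resets
$c_{j-1},\ldots,c_0$ to zero. Ordinal addition is associative, weakly monotone in
its left argument, and strictly monotone in its right argument. A finite sum of
terms $\omega^i$ with $i<j$ is smaller than $\omega^j$.

Given a rank function, the \emph{left weight} and the \emph{right weight} of
$r=\alpha_1\cdots\alpha_m$ are
\[
 \lambda(r)=\omega^{\rk(\alpha_1)}+\cdots+\omega^{\rk(\alpha_m)},\qquad
 \rho(r)=\omega^{\rk(\alpha_m)}+\cdots+\omega^{\rk(\alpha_1)}.
\]
The empty representation has weights $0$.
\begin{lemma}\label{lem:weights}
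Let $r,s$ be representations and $\alpha$ an atom.
\begin{enumerate}
\item[(1)] We have $\lambda(r)<\lambda(r\alpha)$ and $\rho(r)<\rho(\alpha r)$.
\item[(2)] The least index of a non-zero coefficient of $\lambda(r\alpha)$ is
$\rk(\alpha)$.
\item[(3)] If $r$ is reduced and embeds into $s$, then $\lambda(r)\le\lambda(s)$
and $\rho(r)\le\rho(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow from the rule for adding $\omega^j$. For (3), we adapt
the proof of~\cite[Proposition~4.4]{GSZ}. Let $s=\beta_1\cdots\beta_m$ and write
$r=r_1\cdots r_m$, where $r_j$ is the factor that the embedding sends to position
$j$. It suffices to show $\lambda(r_j)\le\omega^{\rk(\beta_j)}$ and to sum over
$j$. This is clear if $r_j$ has at most one atom. Otherwise, $\beta_j$ is an
alphabet atom containing all atoms of $r_j$. None of them equals $\beta_j$, since
it would absorb a neighbour in $r_j$. So they all have rank below $\rk(\beta_j)$,
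and $\lambda(r_j)<\omega^{\rk(\beta_j)}$. For $\rho$, reverse $r$ and $s$.
\end{proof}

\subsection{Reading off the ideal}
Our weights are not strictly monotone with respect to inclusion. For instance,
$a^?\{b\}^*$ and $\{b\}^*$ have the same left weight. Instead of selecting a
heaviest path, we therefore use the weights to locate individual atoms. For a
vertex $x$ of $G$, let
\[
 \lambda(x)=\max\{\lambda(\pi)\mid\pi\text{ ends in }x\},\qquad
 \rho(x)=\max\{\rho(\pi)\mid\pi\text{ starts in }x\},
\]
and let $P(x)=(\lambda(x),\rho(x))$. We order pairs componentwise. List the
distinct maximal elements of $\{P(x)\mid x\text{ a vertex of }G\}$ by increasing
first component. Replace each of them by the label of the first vertex, in some
fixed enumeration, that has this pair. We call the resulting representation the
\emph{frontier} of $G$.

\begin{example}
Take an NFA for $ab^*c\cup\{bb\}$ with one branch for each of the two parts. The
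first branch gives vertices labelled $a^?$, $\{b\}^*$, $c^?$, with pairs
$(1,\omega+1)$, $(\omega,\omega)$, $(\omega+1,1)$. The second gives two vertices
with pairs $(1,2)$ and $(2,1)$, which are not maximal. The frontier
$a^?\{b\}^*c^?$ represents the downward closure. If we replace $bb$ by $ca$, the
frontier stays the same, but its ideal misses $ca$, and the language is not
directed.
\end{example}

\begin{proposition}\label{prop:frontier}
If $L(\A)$ is directed, then the frontier of $G$ is the label sequence of a path,
and its ideal is $\dcl{L(\A)}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:graph} and directedness, there is a path $y_1\cdots y_m$ whose
label sequence $s=\beta_1\cdots\beta_m$ satisfies $\Idl(s)=\dcl{L(\A)}$. We show
that the frontier is $s$. If $m=0$, then $L(\A)=\{\varepsilon\}$, so $G$ has no
vertices and we are done. Otherwise, put
\[
 P_i=\bigl(\lambda(\beta_1\cdots\beta_i),\ \rho(\beta_i\cdots\beta_m)\bigr)
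 \qquad\text{for } i\in[1,m].
\]
By Lemma~\ref{lem:weights}(1), the first components strictly increase with $i$
and the second components strictly decrease. Hence $P_1,\ldots,P_m$ are pairwise
incomparable.
\begin{claim}
For every vertex $x$, there is an index $i$ with $P(x)\le P_i$ and
$\alpha_x\subseteq\beta_i$.
\end{claim}
To prove the claim, choose a path $\pi$ ending in $x$ with
$\lambda(\pi)=\lambda(x)$ and a path $\pi'$ starting in $x$ with
$\rho(\pi')=\rho(x)$. Gluing them at $x$ gives a path. Its ideal is included in
$\Idl(s)$, so it embeds into $s$ by Lemma~\ref{lem:embedding}. Let $i$ be the
position to which $x$ is sent. Then $\alpha_x\subseteq\beta_i$, the path $\pi$
embeds into $\beta_1\cdots\beta_i$, and $\pi'$ embeds into $\beta_i\cdots\beta_m$.
Lemma~\ref{lem:weights}(3) yields $P(x)\le P_i$, which proves the claim.

The paths $y_1\cdots y_i$ and $y_i\cdots y_m$ show that $P_i\le P(y_i)$. By the
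claim, $P(y_i)\le P_j$ for some $j$. Incomparability forces $j=i$, and so
$P(y_i)=P_i$. Thus every $P_i$ is the pair of a vertex, and the pair of every
vertex is below some $P_i$. Consequently, the maximal pairs are exactly
$P_1,\ldots,P_m$, and this is their order by first component.

It remains to show that every vertex $x$ with $P(x)=P_i$ has label $\beta_i$. By
incomparability, the index that the claim provides for $x$ is $i$, so
$\alpha_x\subseteq\beta_i$. Moreover, $\lambda(x)$ is the left weight of a
representation ending in $\alpha_x$, and also of one ending in $\beta_i$.
Lemma~\ref{lem:weights}(2) gives $\rk(\alpha_x)=\rk(\beta_i)$. Hence the inclusion
is not strict, and $\alpha_x=\beta_i$.
\end{proof}

\subsection{Deciding directedness}

\paragraph{Computing the weights}
The coefficients of the weight of a path are at most $n$. We encode such an
ordinal by concatenating $c_h,\ldots,c_0$, each written with
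$\lceil\log_2(n+1)\rceil$ bits. This encoding preserves the order.
\begin{lemma}\label{lem:optl}
The encodings of $\lambda(x)$ and $\rho(x)$ are $\OptL$ functions of $(\A,x)$.
\end{lemma}
\begin{proof}
The transducer guesses a path $\pi$ ending in $x$, one vertex at a time. Along the
way, it guesses a factorization $\pi=\pi_h\pi_{h-1}\cdots\pi_0$ into possibly
empty factors. At the end of $\pi_j$, it prints the number $c_j$ of vertices in
$\pi_j$ whose label has rank $j$. It accesses $G$ and the ranks by $\NL$
subroutines, and stores one vertex and a constant number of counters.

The printed ordinal $\omega^hc_h+\cdots+c_0$ arises from the sum $\lambda(\pi)$ by
omitting terms. It is thus at most $\lambda(\pi)\le\lambda(x)$. To attain
$\lambda(x)$, take $\pi$ with $\lambda(\pi)=\lambda(x)$. For $j=h,\ldots,0$, let
$\pi_j$ be the prefix of the remaining path up to its last vertex of rank $j$, or
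empty if there is no such vertex. Inductively, the path remaining after $\pi_j$
has only ranks below $j$. So these factors exhaust $\pi$, and each $\pi_j$ is
empty or ends in a vertex of its maximal rank $j$. Therefore
$\lambda(\pi_j)=\omega^jc_j$, and the printed ordinal is $\lambda(\pi)$.

For $\rho(x)$, reverse the edges of $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:candidate}]
Let $f(\A,2i-1)$ and $f(\A,2i)$ encode $\lambda(x)$ and $\rho(x)$ for the $i$-th
vertex $x$ of $G$, and let all other values be $0$. By Lemma~\ref{lem:optl}, we
have $f\in\OptL$, and the values have $O((h+1)\log n)$ bits. Given $G$ and these
values, the frontier is computable in logspace by comparing numbers. We test in
$\NL$ whether it is the label sequence of a path. If so, we output it as $r_\A$,
and otherwise we output the empty representation. Lemma~\ref{lem:graph} gives
$\Idl(r_\A)\subseteq\dcl{L(\A)}$, and Proposition~\ref{prop:frontier} gives
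equality for directed $L(\A)$.
\end{proof}

\paragraph{The algorithm}
The empty language is directed, and emptiness is decidable in $\NL$. For non-empty
$L(\A)$, Lemma~\ref{lem:candidate} shows that $L(\A)$ is directed if and only if
$L(\A)\subseteq\Idl(r_\A)$. Given the table of values of $f$, this is an $\NL$
test. So directedness is in $\NLOpt$, which equals $\LOpt$ by
Proposition~\ref{prop:robust}. With at most $k(n)$ letters we have $h\le k(n)$,
and the problem is in $\NLOptk$. This proves the upper bounds in
Theorems~\ref{thm:main} and~\ref{thm:alphabet}.

\paragraph{Saving space}
For Theorem~\ref{thm:height}, we run the same $\NL$ test and recompute bits of the
table on demand. The transducer of Lemma~\ref{lem:optl} prints $h+1$ blocks of
$O(\log n)$ bits. Hence the theorem follows from the next lemma, which uses the
halving technique of Savitch~\cite{Savitch}.
\begin{lemma}\label{lem:halving}
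Suppose that all outputs of an $\NL$-transducer on a given input consist of
$K\ge1$ blocks of $b=O(\log n)$ bits, where $K$ and $b$ are computable in $\NL$.
Then every bit of the largest output can be computed in non-deterministic space
$O(\log n\cdot\log(K+1))$.
\end{lemma}
\begin{proof}
Form a graph with layers $0,\ldots,K$. Layer $0$ holds the initial configuration,
layer $K$ holds a single sink, and every other layer holds a copy of all
configurations. Between consecutive layers, draw an edge from $p$ to $q$ with
label $c\in\{0,1\}^b$ if the transducer can move from $p$ to $q$ while printing
exactly $c$. An edge into the sink means printing $c$ and accepting. Edges and
reachability in this graph are decidable in $\NL$. Let $W(p,q)$ be the
lexicographically greatest label sequence of a path from $p$ to $q$, if there is
such a path. The largest output is the value of $W$ from layer $0$ to layer $K$.

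We describe a recursive procedure that compares two defined values $W(p,q)$ and
$W(p',q')$, where $p,p'$ are in layer $i$ and $q,q'$ are in layer $j>i$. If
$j=i+1$, it tries all labels. Otherwise,
\[
 W(p,q)=\max_{y}\ W(p,y)\,W(y,q),
\]
where $y$ ranges over the nodes of layer $\lfloor(i+j)/2\rfloor$ that lie on a path
from $p$ to $q$. Two such concatenations can be compared with two recursive calls,
one for each half. The procedure scans the middle layer to find an optimal $y$ for
$(p,q)$, does the same for $(p',q')$, and compares the two results. The recursion
has depth $\lceil\log_2K\rceil$ and stores $O(\log n)$ bits per level.

To obtain a specified block of $W(p,q)$, find an optimal middle node and continue
in the half containing that block, until one edge remains. Since $\NL=\coNL$, all
$\NL$ tests can be answered non-deterministically within the same space bound.
\end{proof}

\section{Lower Bound}\label{sec:lower}
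We now prove the hardness statements in Theorems~\ref{thm:main}
and~\ref{thm:alphabet}. The reduction lets an NFA simulate an oracle computation,
with each guessed oracle answer encoded as an ideal.

\subsection{A normal form for oracle computations}\label{sec:normal}
Concatenating oracle answers and maximizing the result is an idea of
Krentel~\cite{Krentel}. For our reduction, the correct answers must dominate all
other guesses in every component, and not just lexicographically. We achieve this
by guessing the whole table anew in each step.
\begin{lemma}\label{lem:normal}
Let $X$ be given as in~\eqref{eq:table}, with table entries below $2^{\ell}$, where
$\ell=\ell(n)$ is polynomially bounded and logspace-computable. Then there are a
polynomial $N=N(n)\ge1$ and an $\NL$-transducer $T$ whose outputs have the form
$u_1\cdots u_Ne$, with $u_i\in\{0,1\}^\ell$ and $e\in\{0,1\}$, such that the
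following holds. For every input $z$, there are $v_1,\ldots,v_N\in\{0,1\}^\ell$ such
that
\begin{enumerate}
\item[(a)] every output satisfies $u_i\le v_i$ for all $i$;
\item[(b)] $v_1\cdots v_N0$ is an output;
\item[(c)] $v_1\cdots v_N1$ is an output if and only if $z\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a transducer for $f$ whose outputs on $(z,j)$ have exactly $\ell$ bits.
Let $M$ be an $\NL$ machine for $Y$ that expects the table as $p=p(n)$ blocks of
$\ell$ bits. We clock $M$ so that it uses logarithmic space and at most $t=t(n)\ge1$
steps, for a polynomial $t$, whichever bits it reads.

The transducer $T$ stores a configuration of $M$, including the position of the
input head, and works in $t$ rounds. In each round, it simulates $S$ on
$(z,1),\ldots,(z,p)$ and copies the outputs to its own output tape. It rejects if
one of these simulations rejects. If the input head of $M$ is on a bit of the
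table, $T$ remembers the bit that it printed for this position in the current
round. It then performs one non-deterministic step of $M$ using this bit, or does
nothing if $M$ has halted. After the last round, $T$ prints a bit $e$ and accepts.
It may always choose $e=0$, and it may choose $e=1$ only if $M$ has accepted.

Let $N=tp$, and let $v_1,\ldots,v_N$ be $t$ copies of the true table. No output of
$S$ on $(z,j)$ exceeds $f(z,j)$, which gives~(a). The runs of $T$ that print
$v_1\cdots v_N$ simulate precisely the runs of $M$ on the true table. This
gives~(b) and~(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Clearly, (iii) implies (i). Assume (i). The next query of a deterministic logspace
oracle machine is determined by the input $z$ and by its configuration at the
start or after the previous query. Number these polynomially many configurations.
Let $f(z,j)$ be the value of the oracle function on the argument queried next from
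configuration $j$, or $0$ if no query is made within the time bound. This argument
is logspace-computable from $(z,j)$, so $f\in\OptL$. Given the table of $f$, the
machine can be simulated in logspace, which proves~(ii).

Assume (ii), and let $g(z)$ be the largest output of the transducer in
Lemma~\ref{lem:normal}. By (a)--(c), it is $v_1\cdots v_N1$ if $z\in X$, and
$v_1\cdots v_N0$ otherwise. This proves~(iii).
\end{proof}

\subsection{Encoding numbers as ideals}
Fix $\kappa,b\ge1$ and letters $a_0,\ldots,a_{\kappa-1}$. Put
$\Sigma_j=\{a_0,\ldots,a_{j-1}\}$ and
\[
 \sigma_0=a_0^?,\qquad \sigma_j=\Sigma_j^*\,a_j^?\quad\text{for }j\in[1,\kappa-1].
\]
For a number $u<2^{\kappa b}$ with digits $d_{\kappa-1},\ldots,d_0$ in base $2^b$,
define
\[
 r(u)=\sigma_{\kappa-1}^{d_{\kappa-1}}\cdots\sigma_1^{d_1}\sigma_0^{d_0},
 \qquad I(u)=\Idl(r(u)).
\]
For $b=1$, this is essentially the chain from~\cite[Section~4.2]{GSZ}. Each $r(u)$
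is reduced: no two alphabet atoms are adjacent, and an alphabet atom adjacent to
$a_j^?$ has the form $\Sigma_i^*$ with $i\le j$, so it does not contain $a_j$.
\begin{lemma}\label{lem:chain}
We have $I(u)\subseteq I(v)$ if and only if $u\le v$.
\end{lemma}
\begin{proof}
It suffices to show that $u<v$ implies $I(u)\subsetneq I(v)$. Let $j$ be the most
significant position where the digits differ. Then $r(u)=ss'$ and
$r(v)=s\sigma_js''$, where $s'$ is a product of factors $\sigma_i$ with $i<j$. All
letters in $s'$ belong to $\Sigma_j$, and $s'$ is empty if $j=0$. Hence
$\Idl(s')\subseteq\Idl(\sigma_j)$, and $I(u)\subseteq I(v)$.

For strictness, use the rank function $\rk(a^?)=0$ and $\rk(\Delta^*)=|\Delta|$.
Then $\lambda(s')<\omega^j\le\lambda(\sigma_js'')$, and thus
$\lambda(r(u))<\lambda(r(v))$. As $r(v)$ is reduced, Lemmas~\ref{lem:embedding}
and~\ref{lem:weights}(3) rule out $I(v)\subseteq I(u)$.
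\end{proof}

\subsection{The reduction}\label{sec:reduction}
Let $k$ be an alphabet bound and $X\in\NLOptk$. Choose an integer $c\ge1$ such that
for $n\ge2$, the table entries have at most $c\,k(n)\lceil\log_2n\rceil$ bits. The
finitely many shorter inputs can be mapped to fixed instances. Set
\[
 \kappa=k(n)-2,\qquad b=3c\lceil\log_2n\rceil,\qquad \ell=\kappa b.
\]
Since $k(n)\ge3$, we have $k(n)\le3\kappa$, so the entries fit into $\ell$ bits. Let
$T$ and $N$ be as in Lemma~\ref{lem:normal}. For an input $z$, consider the
language
\[
 L_z=\{\$\}\ \cup\bigcup_{u_1\cdots u_Ne\text{ an output of }T\text{ on }z}
 I(u_1)\,\#\,I(u_2)\,\#\cdots I(u_N)\,\#\,\$^{\,e}
\]
over the $k(n)$ letters $a_0,\ldots,a_{\kappa-1},\#,\$$.

An NFA for $L_z$ can be built in logspace. It simulates $T$ by
$\varepsilon$-transitions, while keeping the number of bits printed so far and a
buffer for the current $b$-bit digit in its state. When $T$ completes a digit $d$
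at position $j$, the NFA passes through $d$ copies of an automaton for
$\Idl(\sigma_j)$. After position $0$, it also reads $\#$. It reads $\$$ if the
final bit is $1$, and accepts if $T$ does. A separate branch accepts the word $\$$.
All this has polynomial size, since $2^b$ is polynomial in $n$. We pad the NFA
with unreachable states to size at least $n$, so that it respects the alphabet
bound $k$.

\begin{lemma}\label{lem:reduction}
The language $L_z$ is directed if and only if $z\in X$.
\end{lemma}
\begin{proof}
For $\mathbf u=(u_1,\ldots,u_N)$, let $J(\mathbf u)$ be the ideal
$\Idl(r(u_1)\#^?\cdots r(u_N)\#^?)$. Then $\dcl{L_z}$ is the union of
$\{\$,\varepsilon\}$ and of the ideals $J(\mathbf u)\{\$,\varepsilon\}^e$ for all
outputs $u_1\cdots u_Ne$. Let $\mathbf v=(v_1,\ldots,v_N)$ be as in
Lemma~\ref{lem:normal}. By~(a) and Lemma~\ref{lem:chain}, every output satisfies
$J(\mathbf u)\subseteq J(\mathbf v)$.

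If $z\in X$, then (c) gives $\dcl{L_z}=J(\mathbf v)\{\$,\varepsilon\}$, so $L_z$ is
directed.

Conversely, suppose that $L_z$ is directed. Then $\dcl{L_z}$ equals one member of
the union above. Since it contains both $\#$ and $\$$, it equals
$J(\mathbf u)\{\$,\varepsilon\}$ for some output $u_1\cdots u_N1$. By~(b), it
includes $J(\mathbf v)$, whose words do not contain $\$$. Hence
$J(\mathbf v)\subseteq J(\mathbf u)$. Take any words $w_i\in I(v_i)$. Then
$w_1\#\cdots w_N\#$ belongs to $J(\mathbf u)$ and has $N$ occurrences of $\#$. Each
of the $N$ atoms $\#^?$ must supply one of them, so $w_i\in I(u_i)$ for all $i$.
Thus $I(v_i)\subseteq I(u_i)$, and Lemma~\ref{lem:chain} gives $v_i\le u_i$.
Together with~(a), we obtain $\mathbf u=\mathbf v$, and (c) yields $z\in X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:alphabet}. Every problem in $\LOpt$
belongs to $\NLOptk$ for some polynomial $k$, so Theorem~\ref{thm:main} follows as
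well.

\begin{proof}[Proof of Corollary~\ref{cor:nl}]
If all $\OptL$ functions with $O(k(n)\log n)$ bits are computable in $\NL$, then so
is the table of Lemma~\ref{lem:candidate} for NFAs with at most $k(n)$ letters.
Hence directedness of these NFAs is in $\NL$. Conversely, if this problem is in
$\NL$, then $\NLOptk\subseteq\NL$ by Theorem~\ref{thm:alphabet}. For any
$g\in\OptL$ with $O(k(n)\log n)$ bits, the set of pairs $(z,i)$ such that bit $i$
of $g(z)$ is $1$ lies in this class. By $\NL=\coNL$, a transducer can then
determine and print the bits of $g(z)$ one after another. The unrestricted
statement follows in the same way from Theorem~\ref{thm:main}.
\end{proof}

\section{Downward closure comparison}
It remains to prove Theorem~\ref{thm:dce}.

\paragraph{Upper bound}
Let $\A_1,\A_2$ accept directed languages. We may assume that both are non-empty,
since this can be tested in $\NL$ and the other cases are trivial.
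Lemma~\ref{lem:candidate} provides representations with
$\Idl(r_{\A_i})=\dcl{L(\A_i)}$. The downward closures coincide if and only if
$L(\A_1)\subseteq\Idl(r_{\A_2})$ and $L(\A_2)\subseteq\Idl(r_{\A_1})$. Given both
tables, this is an $\NL$ test. So DCE for directed NFAs is in $\NLOpt=\LOpt$.

\paragraph{Lower bound}
Let $X\in\LOpt$, and take $g$ as in Proposition~\ref{prop:robust}(iii), with a
transducer whose outputs have exactly $\ell\ge1$ bits. We use the ideals $I(u)$ for
$\kappa=\ell$ and $b=1$. Let $\hat u$ be $u$ with its last bit set to $1$. As in
Section~\ref{sec:reduction}, we build in logspace NFAs $\A_1$ and $\A_2$ for
$\bigcup_uI(u)$ and $\bigcup_uI(\hat u)$, where $u$ ranges over the outputs on
input $z$. The map $u\mapsto\hat u$ is non-decreasing, so Lemma~\ref{lem:chain}
gives
\[
 L(\A_1)=I(g(z))\qquad\text{and}\qquad L(\A_2)=I\bigl(\widehat{g(z)}\bigr).
\]
Both languages are ideals, so the promise holds. By Lemma~\ref{lem:chain} again,
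they are equal if and only if $g(z)$ is odd, that is, if and only if $z\in X$.

\section{Conclusion}
Directedness of NFAs and downward closure equivalence of directed NFAs are both
complete for $\LOpt$. For directedness, each letter of the alphabet accounts for
$\Theta(\log n)$ bits of optimization.

Whether these problems are in $\NL$ remains open, but is now a question about
$\OptL$ alone. The first unresolved case is whether the lexicographically greatest
output of an $\NL$-transducer can be computed in $\NL$ when it has slightly more
than $O(\log n)$ bits. We also do not know whether the maximum weight path problem
with binary weights, on which the algorithm of~\cite{GSZ} relies, is in $\LOpt$.
Our algorithm avoids it, and pairs of ordinal weights may allow the same in other
procedures that search for a greatest ideal.

\appendix
\section{Proofs of Section~\ref{sec:prelim}}\label{app:embedding}
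\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Let $r=\alpha_1\cdots\alpha_m$ and $s=\beta_1\cdots\beta_{m'}$. We may assume
$m\ge1$, and then $m'\ge1$ as well. If $\alpha_i=a^?$, let $w_i=a$. If
$\alpha_i=\Delta^*$, let $w_i=t_i^{m'}$, where the word $t_i$ contains every letter
of $\Delta$ twice and no other letters. Since
$w_1\cdots w_m\in\Idl(r)\subseteq\Idl(s)$, we can write
$w_1\cdots w_m=x_1\cdots x_{m'}$ with $x_j\in\Idl(\beta_j)$.

If $\alpha_i$ is a single atom, let $\varphi(i)$ be the index of the factor $x_j$
that covers the letter $w_i$. If $\alpha_i=\Delta^*$, then one of the $m'$ copies of
$t_i$ lies inside a single factor $x_j$, because there are only $m'-1$ borders
between factors. Let $\varphi(i)=j$. As $|x_j|\ge2$, the atom $\beta_j$ is an
alphabet atom, and its alphabet includes $\Delta$.

In both cases, $\alpha_i\subseteq\beta_{\varphi(i)}$. The chosen occurrences are
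disjoint and appear from left to right, so $\varphi$ is non-decreasing. If
$\beta_j$ is a single atom, then $|x_j|\le1$, so $j$ has at most one preimage.
\end{proof}

\end{document}
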